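# A short proof of the structural characterization of weak cotype 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mankiewicz and Tomczak-Jaegermann proved that a Banach space has weak cotype 2 if and only if each of its finite-dimensional subspaces contains a subspace of nearly full dimension with a well-bounded basis, projection or mixing operator. We give a short proof using Sudakov's inequality and one dimension count. The proof works for subspaces of any fixed proportional dimension, which answers a question from their paper. It also improves their bound $CM^4$ on the weak cotype 2 constant to the optimal $CM$.

## 1. Introduction

All spaces are real. We write $|\cdot|$ for a Euclidean norm, $g$ for a standard Gaussian vector, and $C$ for universal constants. For $u:\ell_2^d\to X$ put

$$\ell(u)=(\mathbb E\|ug\|^2)^{1/2},\qquad a_k(u)=\inf\{\|u|_H\| : \operatorname{codim}H<k\}.$$

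The *weak cotype 2 constant* $wC_2(X)$ is the least constant such that

$$\sqrt k\,a_k(u)\le wC_2(X)\,\ell(u)\qquad\text{for all } d,k,u.$$

The space $X$ has *weak cotype 2* if this constant is finite. The notion is due to Milman and Pisier, who also gave its standard geometric form ([9]; [10, Chapter 10]). Namely, $X$ has weak cotype 2 if and only if the following holds for some, equivalently every, $\delta\in(0,1)$:

> **(G)** There is $D$ such that every finite-dimensional $E\subset X$ contains a subspace of dimension at least $\delta\dim E$ that is $D$-isomorphic to a Euclidean space.

An operator $T$ on a Euclidean space is *$(r,1)$-mixing* if there is a subspace $F$ with $\dim F\ge r$ such that $\operatorname{dist}(Tx,F)\ge|x|$ for all $x\in F$. For a $k$-dimensional normed space $Y$ and $M\ge1$, consider three conditions.

* **(i)** $Y$ has a basis with basis constant at most $M$.
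* **(ii)** There is a projection on $Y$ of rank $\lfloor k/8\rfloor$ and norm at most $M$.
* **(iii)** For every Euclidean norm on $Y$ there is a $(\lfloor k/8\rfloor,1)$-mixing operator $T$ with $\|T:Y\to Y\|\le M$.

**Theorem 1.** *Let $0<\delta<1$. A Banach space $X$ has weak cotype 2 if and only if there is $M\ge1$ such that every finite-dimensional $E\subset X$ contains a subspace $E_0$, with $\dim E_0\ge\delta\dim E$, satisfying one of (i)–(iii). In that case*

$$wC_2(X)\le C\delta^{-5/2}M.$$

### Previous results

The main theorem of Mankiewicz and Tomczak-Jaegermann [3, Theorem 4.1] is this statement for $\delta=1-2^{-20}$, with the bound $CM^4$. They remark that their method can give $C(\sigma)M^{1+\sigma}$ for every $\sigma>0$. They also ask whether the characterization holds for an arbitrary proportion $\delta$.

Their proof has four stages.

1. A quotient of the dual space is put in a special position, using Milman's reverse Brunn–Minkowski inequality [8] and the Bourgain–Szarek factorization [1].
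2. A theorem on random quotients is proved, partly by reference to [4, 5]. It uses a conditioning argument, nets of operators and nets in the Grassmannian.
3. Santaló's inequality and the volume ratio theorem give a nearly Euclidean subspace of $E$, with a bound that still depends on the distance from $E$ to Euclidean space.
4. A bootstrap argument removes that dependence.

Random quotients of general spaces were studied further in [6, 7], but I know of no other proof of the theorem.

### What is new

The proof below replaces all four stages by a short lemma and a single union bound. The arbitrary proportion $\delta$ and the linear dependence on $M$ come at no extra cost, and both appear to be new.

We prove a more general statement. Let $F$ be a subspace of a Euclidean space $E$. Call a linear map $T:F\to E$ *turning* if

$$\operatorname{dist}(Tx,\mathbb Rx)\ge|x|\qquad\text{for all }x\in F,$$

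where the distance is Euclidean. Every $(r,1)$-mixing operator is turning on a subspace of dimension at least $r$.

**Theorem 2.** *Let $0<\theta<1$ and $M\ge 1$. Suppose that for every finite-dimensional $E\subset X$ and every Euclidean norm on $E$ there are a subspace $F\subset E$ with $\dim F\ge\lfloor\theta\dim E\rfloor$ and a turning map $T:F\to E$ with $\|Tx\|_X\le M\|x\|_X$ on $F$. Then $wC_2(X)\le C\theta^{-5/2}M$.*

This also gives the companion theorem on superspaces [3, Theorem 4.2]; see Corollary 5. The results of [3, Section 5] have a different hypothesis and are not considered here.

The idea is a dimension count. For a fixed $N\times N$ matrix $S$, the planes $\operatorname{span}(x,Sx)$ form a family with at most $N$ parameters. For a subspace of codimension $3N/4$, containing a given plane imposes $3N/2$ conditions. So a random subspace of that codimension contains none of these planes. If $wC_2(X)$ is large, then in suitable coordinates there are so few bounded operators $S$, up to small errors, that one subspace can deal with all of them. The domain $F$ never enters the count, which is why the proportion is arbitrary.

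The general scheme of nets and small-ball estimates is due to Gluskin [2] and Szarek [11], and mixing operators come from Szarek [12]. The choice of functionals in Lemma 3 is Auerbach's maximal volume argument.

### Tools

Apart from the Hahn–Banach theorem, the proof of Theorem 2 uses only the following textbook facts (see [13, Chapters 4 and 7]). All balls in coverings are Euclidean.

* **(A)** A ball of radius $R$ in $\mathbb R^D$ can be covered by at most $(1+2R/r)^D$ balls of radius $r$.
* **(B)** (Sudakov's inequality.) For every integer $q\ge1$, a nonempty bounded set $K\subset\mathbb R^D$ can be covered by $2^q$ balls of radius $C_0\,q^{-1/2}\,\mathbb E\sup_{f\in K}\langle f,g\rangle$, where $C_0$ is universal.
* **(C)** An $m\times N$ matrix $G$ with independent standard Gaussian entries satisfies $\mathbb E\|G\|_{\rm op}\le\sqrt m+\sqrt N$.
* **(D)** In $\mathbb R^D$ we have $\mathbb P(|g|\le r)\le(2r/\sqrt D)^D$. This follows by bounding the Gaussian density by its maximum.

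## 2. Choosing coordinates

**Lemma 3.** *Let $u:\ell_2^d\to X$, let $N,q\ge1$ be integers, and suppose $a:=a_N(u)>0$. Then $X$ contains an isometric copy of a space $(\mathbb R^N,\|\cdot\|)$ such that $\|x\|\ge\max_i|x_i|$ for all $x$, and whose dual unit ball can be covered by $4^q$ balls of radius*

$$\varepsilon=\frac{C_0^2\sqrt N\,\ell(u)}{q\,a}.$$

*Proof.* Let $K=u^*(B_{X^*})\subset\mathbb R^d$. This set is compact, convex and symmetric, and $\|ux\|_X=\max_{f\in K}\langle f,x\rangle$. For every subspace $V\subset\mathbb R^d$ of dimension less than $N$,

$$\max_{f\in K}\operatorname{dist}(f,V)=\|u|_{V^\perp}\|\ge a .$$

Choose $f_1,\dots,f_N\in K$ spanning a parallelepiped of maximal $N$-dimensional volume. By the last display this volume is positive, and by maximality each $f_i$ is at distance at least $a$ from the span of the others. Hence there are $v_1,\dots,v_N\in\mathbb R^d$ with $\langle f_i,v_j\rangle=\delta_{ij}$ and $|v_j|\le1/a$.

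Let $v$ be the $d\times N$ matrix with columns $v_j$, and put $\|x\|=\|uvx\|_X$. Then $\|x\|\ge|\langle f_i,vx\rangle|=|x_i|$, and the dual unit ball is $v^*K$.

Apply (B) twice. The set $K$ is covered by $2^q$ balls of radius $r_1=C_0\ell(u)/\sqrt q$. Since $\mathbb E|vg|\le\|v\|_{HS}\le\sqrt N/a$, the set $v^*B_2^d$ is covered by $2^q$ balls of radius $r_2=C_0\sqrt N/(a\sqrt q)$. So $v^*K$ is covered by $4^q$ balls of radius $r_1r_2=\varepsilon$. ∎

## 3. The dimension count

**Proposition 4.** *Let $1\le q\le n$ be integers, $N=4n$, and $t=2^{-34}(q/N)^{3/2}$. Let $\|\cdot\|$ be a norm on $\mathbb R^N$ with $\|x\|\ge\max_i|x_i|$, whose dual unit ball $L$ can be covered by $4^q$ balls of radius $\varepsilon$. Then there is an $n$-dimensional subspace $E\subset\mathbb R^N$ with the following property. If $F\subset E$, $\dim F\ge4q$, and $T:F\to E$ is turning for the standard Euclidean norm, then the operator norm of $T$ with respect to $\|\cdot\|$ exceeds $t/\varepsilon$.*

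*Proof.* Put $L'=(t/\varepsilon)L$. Call an orthonormal system of vectors $Z=(x_1,y_1,\dots,x_q,y_q)$ in $\mathbb R^N$ *bad* if there is an $N\times N$ matrix $S$, with all rows in $L'$, such that

$$y_j=\alpha_jSx_j+\beta_jx_j\quad\text{for some }\alpha_j\in[0,1],\ \beta_j\in\mathbb R\qquad(j=1,\dots,q).\tag{1}$$

We regard systems as $N\times2q$ matrices, with the Hilbert–Schmidt distance.

**Step 1. If $F\subset E\subset\mathbb R^N$, $\dim F\ge4q$, and $T:F\to E$ is turning with $\|T\|\le t/\varepsilon$, then $E$ contains a bad system.**

Each coordinate functional $x\mapsto(Tx)_i$ has norm at most $t/\varepsilon$ on $F$. By the Hahn–Banach theorem, $T$ is the restriction of a matrix $S$ with rows in $L'$.

For $j=1,\dots,q$ in turn, choose $x_j\in F$ with $|x_j|=1$ such that both $x_j$ and $Tx_j$ are orthogonal to all $x_i,y_i$ with $i<j$. This is possible because these are only $4(j-1)<\dim F$ linear conditions. Since $T$ is turning, we can write

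$$Tx_j=\lambda_jx_j+\mu_jy_j,\qquad |y_j|=1,\quad y_j\perp x_j,\quad\mu_j\ge1 .$$

Then $y_j$ lies in $E$ and is orthogonal to all earlier vectors, and (1) holds with $\alpha_j=1/\mu_j$.

**Step 2. There is a set $\mathcal N$ of at most $(144/t)^{Nq}$ bad systems such that every bad system is within $8t\sqrt N$ of one of them.**

Fix a covering of $L'$ by $4^q$ balls of radius $t$. For $f\in L'$ these balls cover the segment $[-f,f]$, so $|f|\le4^qt$. Taking the inner product of (1) with $x_j$ gives $\beta_j=-\alpha_j\langle Sx_j,x_j\rangle$. Therefore

$$|\beta_j|\le\|S\|_{HS}\le4^qt\sqrt N.\tag{2}$$

Round the data in (1) as follows.

* Replace each row of $S$ by the centre of a covering ball containing it. This gives a matrix $S'$ with $\|S-S'\|_{HS}\le t\sqrt N$.
* Round $\alpha_j$ down to an integer multiple $\alpha_j'$ of $4^{-q}$.
* Round $\beta_j$ towards zero to an integer multiple $\beta_j'$ of $t$.

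There are at most $4^{qN}$ possible matrices $S'$. By (2), and since $4\le4q\le N$, the number of possible values of each pair $(\alpha_j',\beta_j')$ is at most

$$(4^q+1)(2\cdot4^q\sqrt N+1)\le6\sqrt N\,2^N\le4^N.$$

So the rounded data take at most $16^{Nq}$ values.

Put $y_j'=\alpha_j'S'x_j+\beta_j'x_j$ and $Z'=(x_1,y_1',\dots,x_q,y_q')$. Then

$$y_j-y_j'=(\alpha_j-\alpha_j')Sx_j+\alpha_j'(S-S')x_j+(\beta_j-\beta_j')x_j .$$

The $x_j$ are orthonormal, so $\sum_j|Ax_j|^2\le\|A\|_{HS}^2$ for every matrix $A$. Hence

$$\|Z-Z'\|_{HS}\le4^{-q}\|S\|_{HS}+\|S-S'\|_{HS}+t\sqrt q\le3t\sqrt N .$$

In particular, $\|Z'\|_{HS}\le\sqrt{2q}+3t\sqrt N\le4\sqrt N$.

For fixed rounded data, $Z'$ is a linear function of $(x_1,\dots,x_q)$. It therefore lies in a fixed linear space of dimension $Nq$, half the dimension of the space of all $N\times 2q$ matrices. By (A), these $Z'$ are covered by at most $(9/t)^{Nq}$ balls of radius $t\sqrt N$.

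It follows that the bad systems are covered by at most $(144/t)^{Nq}$ balls of radius $4t\sqrt N$. To form $\mathcal N$, choose one bad system from each ball that contains one.

**Step 3. Some $n$-dimensional subspace contains no bad system.**

Let $G$ be a $3n\times N$ standard Gaussian matrix. By (C) and Markov's inequality, $\|G\|_{\rm op}\le4\sqrt N$ with probability at least $1/2$.

Each $Z_0\in\mathcal N$ has orthonormal columns, so $GZ_0$ is a standard Gaussian vector in dimension $3n\cdot2q=3Nq/2$. By (D), the probability that $\|GZ_0\|_{HS}\le32tN$ for some $Z_0\in\mathcal N$ is at most

$$\Big(\frac{144}t\Big)^{Nq}\Big(64\,t\sqrt{N/q}\Big)^{3Nq/2}=\big(144^2\cdot64^3\cdot2^{-34}\big)^{Nq/2}<2^{-Nq/2}\le\frac14 .$$

So we can fix $G$ with $\|G\|_{\rm op}\le4\sqrt N$ and $\|GZ_0\|_{HS}>32tN$ for all $Z_0\in\mathcal N$. If a bad system $Z$ lay in $\ker G$, the nearest $Z_0\in\mathcal N$ would satisfy

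$$\|GZ_0\|_{HS}=\|G(Z_0-Z)\|_{HS}\le4\sqrt N\cdot8t\sqrt N=32tN,$$

a contradiction. Since $\dim\ker G\ge n$, we may take any $n$-dimensional $E\subset\ker G$. By Step 1 it has the required property. ∎

## 4. Proofs of the theorems

*Proof of Theorem 2.* Fix $u:\ell_2^d\to X$ and $k$ with $a_k(u)>0$. Put $n=\lfloor k/4\rfloor$, $N=4n$ and $q=\lfloor\theta n/4\rfloor$.

If $q=0$, then $k\le4n+3<19/\theta$. Since $a_k(u)\le\|u\|\le\ell(u)$, we get $\sqrt k\,a_k(u)\le\sqrt{19/\theta}\;\ell(u)$, which suffices.

If $q\ge1$, then $q/N\ge\theta/32$ and $N\le k\le2N$. Apply Lemma 3 and then Proposition 4. This gives an $n$-dimensional subspace $E\subset X$, with a Euclidean norm inherited from $\mathbb R^N$. By hypothesis there is a turning map $T:F\to E$ with $\|T\|\le M$ and $\dim F\ge\lfloor\theta n\rfloor\ge4q$. Therefore

$$M>\frac t\varepsilon=\frac1{2^{34}C_0^2}\Big(\frac qN\Big)^{5/2}\frac{\sqrt N\,a_N(u)}{\ell(u)} .$$

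Hence $\sqrt k\,a_k(u)\le\sqrt{2N}\,a_N(u)\le C\theta^{-5/2}M\,\ell(u)$. ∎

*Proof of Theorem 1.* We first check the standard implications between the three conditions. Condition (i) implies (ii), by taking a basis projection.

Condition (ii) implies (iii) with $2M$ in place of $M$. Indeed, let $P$ be a projection of rank $r=\lfloor k/8\rfloor$ with range $R$, and fix any Euclidean norm. Since $\dim(\ker P\cap R^\perp)\ge k-2r\ge r$, there is a linear isometric embedding $J:R\to\ker P\cap R^\perp$ for this norm. The subspace $F=\{z+Jz:z\in R\}$ has dimension $r$, and

$$2P(z+Jz)=(z+Jz)+(z-Jz).$$

Here $z-Jz\perp F$ and $|z-Jz|=|z+Jz|$. So $2P$ is $(r,1)$-mixing.

Now suppose that every finite-dimensional $E\subset X$ contains a subspace $E_0$ as in the theorem. Given a Euclidean norm on $E$, restrict it to $E_0$ and apply (iii). We obtain a turning map $F\to E_0\subset E$ of norm at most $2M$, with $\dim F\ge\lfloor(\delta/8)\dim E\rfloor$. Theorem 2 with $\theta=\delta/8$ gives $wC_2(X)\le C\delta^{-5/2}M$.

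The converse is immediate, as in [3]. If $X$ has weak cotype 2, then (G) provides subspaces $E_0$ with basis constant at most $D$. They satisfy all of (i)–(iii) with $M=2D$. ∎

The next statement is [3, Theorem 4.2], with $CM$ in place of $CM^4$.

**Corollary 5.** *Suppose that every finite-dimensional $E\subset X$ is a subspace of a normed space $\tilde E$ that satisfies one of (i)–(iii) and has $\dim\tilde E\le\frac{33}{32}\dim E$. Then $wC_2(X)\le CM$.*

*Proof.* Let $n=\dim E$ and $k=\dim\tilde E$. Extend a given Euclidean norm from $E$ to $\tilde E$. As above, there is a turning map $T:F\to\tilde E$ with $\|T\|\le2M$ and $\dim F\ge\lfloor k/8\rfloor$. Restrict it to the subspace $\{x\in F\cap E:Tx\in E\}$, whose dimension is at least

$$\lfloor k/8\rfloor-2(k-n)\ge\lfloor n/16\rfloor.$$

Theorem 2 now applies with $\theta=1/16$. ∎

**The dependence on $M$ is optimal.** Let $X=\ell_4^d$ with $d$ even. Since $\|x\|_4\le|x|\le d^{1/4}\|x\|_4$, every subspace of $X$ satisfies (i) with $M=d^{1/4}$. The identity $u:\ell_2^d\to\ell_4^d$ has $\ell(u)\le(3d)^{1/4}$.

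If $\dim H>d/2$, the orthogonal projection $P_H$ satisfies $\sum_i|P_He_i|^2>d/2$. So $H$ contains a Euclidean unit vector with a coordinate at least $1/\sqrt2$. Thus $a_{d/2}(u)\ge1/\sqrt2$, and

$$wC_2(X)\ge\frac{\sqrt d}{2(3d)^{1/4}}\ge\frac M3 .$$
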